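\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Price of Privacy Over the Air: Minimax Limits of Wireless Federated Learning Over All Interactive Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In wireless federated learning (FL), receiver noise can serve as a differential privacy (DP) mechanism. Existing analyses optimize particular transmission schemes and leave open how much better an arbitrary code could do. This paper determines the minimax optimality gap of private FL with smooth, strongly convex objectives over a multi-antenna Gaussian multiple access channel. The minimum is over all interactive codes, with feedback, unlimited bandwidth and unlimited local computation. Privacy must hold when the other devices collude with the server, and when the receiver noise is below its nominal level by a fixed factor, which may be arbitrarily close to one. For every channel, and for all energies outside an explicit intermediate range, the gap is given up to constants by a convex beamforming program. It is attained by uncoded transmission without artificial noise. With $K$ devices and $M$ antennas, the optimal gap on a typical channel is of order $\min\{M,K\}$ times that of a trusted curator. At low energy, privacy is free up to a constant factor even against the best non-private code. For single-antenna and orthogonal access, the converse needs neither collusion nor noise uncertainty. In general, neither can be dropped.
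\end{abstract}

\section{Introduction}
In federated learning (FL), devices train a common model by sending updates to an edge server. The updates reveal information about local data, and differential privacy (DP) limits this leakage by means of noise. A wireless channel supplies noise of its own. Liu and Simeone \cite{liu} optimized the power control of uncoded gradient transmission so as to exploit it. They found that artificial noise is unnecessary, and that privacy is obtained ``for free'' when the signal-to-noise ratio (SNR) is low.

These conclusions compare uncoded schemes with one another, through an upper bound on the optimality gap. A comparison with coded transmission was left open in \cite{liu}, as was privacy against curious devices. This paper addresses the underlying question: \emph{what is the best accuracy that any private protocol can attain over a given wireless channel?}

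\subsection{Wireless Federated Learning}
Over-the-air computing uses the superposition of transmitted signals to evaluate sums \cite{nazer}, and it has been widely applied to gradient aggregation \cite{zhu,amiri}. Its design involves threshold power control \cite{cao} and receive beamforming \cite{yang}, the latter being closely related to multicasting \cite{sidiropoulos}.

Several converses are known without privacy. Gastpar proved that uncoded transmission is optimal for a Gaussian sensor network \cite{gastpar}. Lee, Barnes and \"Ozg\"ur proved that it is within a logarithmic factor of optimal for non-interactive estimation from i.i.d.\ samples \cite{lee}. For optimization from stochastic gradients, analog schemes are nearly optimal at low SNR and suboptimal at high SNR \cite{jmt,jha}. These results concern single-antenna receivers.

\subsection{Differential Privacy for Wireless Federated Learning}
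Channel noise and superposed artificial noise were proposed as privacy mechanisms in \cite{liu,seif,koda}. For linear schemes, additional server antennas were shown in \cite{lyz} to increase leakage. Multi-antenna designs with a trusted server are studied in \cite{liang}. A server may also misreport the channel \cite{hasircioglu}, and some designs avoid relying on noise added by other devices \cite{sarker}. All of these works analyze specified families of schemes.

Lower bounds are available for a trusted curator \cite{bst}, for separately privatized messages \cite{duchi,auddy}, and within the class of correlated Gaussian mechanisms \cite{vithana}. A multi-antenna channel lies between the first two models. To our knowledge, no converse for arbitrary private codes has captured the effect of such a channel.

There is an obstacle to such a converse. Bounds for separate messages use the fact that independent inputs remain independent given the transcript \cite{bno}. Superposition destroys this property, and the resulting correlation can support oblivious transfer \cite{ck} and hence general secure computation \cite{gmw}. Cryptographers have studied how such constructions are affected by uncertainty about the noise level \cite{dks,kms}. In particular, two-party commitment and oblivious transfer over a Gaussian link are impossible when its variance is uncertain by a factor of two \cite{budkuley}. We apply a related simulation idea to each pair of devices, and turn it into a quantitative bound for all devices together.

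\subsection{Contributions and Organization}
The main results are as follows.

\noindent$\bullet$ \textbf{A converse for all interactive codes.} For arbitrary channels, data set sizes and energies, we bound the optimality gap from below by a convex program (Theorem~\ref{thm:lower}). The main new tool is Lemma~\ref{lem:decouple}. It shows that interaction cannot make the information leaked by different devices add up more coherently than linear beamforming does, up to a constant.

\noindent$\bullet$ \textbf{Optimality of uncoded transmission.} Uncoded gradient descent attains the same program (Theorem~\ref{thm:upper}). In dimension $d$ and with condition number $\kappa$, the two bounds match unless the received energy of some device lies between $d$ and $\widetilde O(\kappa d)$ (Corollary~\ref{cor:main}).

\noindent$\bullet$ \textbf{The cost of antennas and of noise uncertainty.} Suppose that $K$ devices hold $N$ records in equal shares, energy is unlimited, and an $M$-antenna server may overstate its noise by a factor $\tau\ge2$. At privacy level $\rho$, the normalized gap on a typical channel is of order
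\[
\min\Big\{1,\ \min\{K,\tau M\}\,\frac{d}{\rho N^2}\Big\}.
\]
This interpolates between the central and the local models of DP.

\noindent$\bullet$ \textbf{When privacy is free.} The low-SNR conclusion of \cite{liu} holds, up to a constant, against all non-private codes when the energy is at most $d$. It can fail at higher energies.

Section~\ref{sec:model} gives the model. Section~\ref{sec:uncoded} analyzes uncoded transmission, and Section~\ref{sec:coded} treats arbitrary codes. Section~\ref{sec:impl} develops the consequences and examines the threat model. Section~\ref{sec:concl} concludes.

\section{Models and Definitions}\label{sec:model}
Logarithms are natural unless a base is shown. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|X\|_2=(\E\|X\|^2)^{1/2}$ for a random vector $X$.

\subsection{Learning Problem}
Device $k\in\{1,\dots,K\}$ holds a data set $\mathcal D_k$ of $D_k\ge1$ records, and $N=\sum_kD_k$. The server seeks a model $w\in\R^d$ that minimizes
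\begin{equation}
(\text{Global loss})\qquad F(w)=\frac1N\sum_{k=1}^K\sum_{u\in\mathcal D_k}f(w;u)+\frac\mu2\|w\|^2 .
\end{equation}
The minimizer is $w^*$ and the minimum is $F^*$.

\subsection{Communication Model}
At channel use $i=1,\dots,n$, the server receives
\begin{equation}
(\text{Channel})\qquad y_i=\sum_{k=1}^Kx_{k,i}+z_i,\qquad x_{k,i}\in\cA_k\subseteq\R^M,
\end{equation}
where the $z_i\sim\cN(0,I_M)$ are independent. Here $x_{k,i}$ is the signal of device $k$ as it arrives at the receiver, and the nonzero subspace $\cA_k$ is the column space of its channel matrix. All nodes know the channels. Let $P_k$ be the orthogonal projection onto $\cA_k$, and let $a=\max_k\dim\cA_k$.

Single-antenna non-orthogonal multiple access (NOMA) is the case $M=1$. Orthogonal multiple access (OMA) is the case of $K$ orthogonal lines. Single-antenna devices on a complex channel have $a=2$. Several subcarriers or fading states can be stacked into one channel use.

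Let $W_k$ consist of the data and the private randomness of device $k$, and let $W_{-k}=(W_l)_{l\ne k}$. Let $R$ be public randomness. All sources of randomness are independent. A \emph{protocol} consists of a finite length $n$ and arbitrary measurable maps
\begin{equation}
(\text{Protocol})\qquad x_{k,i}=x_{k,i}(W_k,R,y^{i-1}),\qquad \hat w=\hat w(R,y^n).
\end{equation}
This includes every use of an ideal downlink. For every data set we require
\begin{equation}
(\text{Energy constraint})\qquad \sum_{i=1}^n\E\|x_{k,i}\|^2\le E_k,\qquad E_k\in(0,\infty].
\end{equation}
For a single-antenna device on a static channel, $E_k$ is its transmit energy times its channel power gain, divided by the noise variance. For a general channel matrix, a transmit constraint lies between two such constraints, given by the extreme nonzero singular values.

\subsection{Differential Privacy}
Devices cannot verify the noise level at the server, since a good receiver can imitate a poor one by adding noise. Given a \emph{margin} $\tau\ge1$, write $z_i=\tilde z_i+\bar z_i$, with independent Gaussian terms of covariances $I_M/\tau$ and $(1-1/\tau)I_M$. A curious server runs the protocol on $y_i$, but also observes $\tilde y_i=\sum_kx_{k,i}+\tilde z_i$.

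\begin{definition}[Privacy with margin]\label{def:dp}
A protocol is $(\rho,\tau)$-private if, for every $k$, the view
\begin{equation}\label{eq:view}
(\text{View of the coalition})\qquad (R,\,W_{-k},\,\tilde y^n,\,y^n)
\end{equation}
is $\rho$-zero-concentrated DP \cite{bun} in the records of device $k$. That is, when one such record is replaced, the R\'enyi divergence of each order $x>1$ between the two laws of the view is at most $x\rho$.
\end{definition}

Thus each device trusts only itself and a lower bound on the receiver noise. Privacy with margin $\tau$ implies privacy with any smaller margin, because the server can split $\bar z_i$ further. The parameter $\rho$ plays the role of the budget $\mathcal R_{\sf dp}$ in \cite{liu}. We assume $0<\rho\le d$ throughout. Weaker adversaries and $(\epsilon,\delta)$-DP are treated in Section~\ref{sec:threat}.

\subsection{Assumptions on the Loss Functions}
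\begin{assumption}\label{ass:loss}
For every $u$, the function $f(\cdot\,;u)$ is convex and differentiable. Its gradient has norm at most $\gamma$ and is $(L-\mu)$-Lipschitz. We set $\kappa=L/\mu\ge1$.
\end{assumption}
The quantity of interest is
\begin{equation}
(\text{Minimax gap})\qquad \Delta^*=\sup_f\ \inf_{\text{protocols}}\ \sup_{\text{data sets}}\ \E[F(\hat w)-F^*],
\end{equation}
where $f$ satisfies Assumption~\ref{ass:loss}, and the protocols are $(\rho,\tau)$-private and meet the energy constraints.

\section{Uncoded Transmission}\label{sec:uncoded}
The scheme runs $T$ gradient steps from $w^{(1)}=0$. Its parameters are gains $\alpha_k\ge0$, power shares $s_t>0$ with $\sum_ts_t=1$, and a combining matrix $U$ with $M$ rows. Put $Q=UU^{\sf T}$ and $\sigma_k=\sqrt{\tr(P_kQ)}$. Devices with $\alpha_k\sigma_k=0$ stay silent.

At step $t$, device $k$ computes $g_k^{(t)}=\gamma^{-1}\sum_{u\in\mathcal D_k}\nabla f(w^{(t)};u)$, which has norm at most $D_k$. All devices then transmit simultaneously. Each entry of $\alpha_k\sqrt{s_t}\,g_k^{(t)}$ multiplies the matrix $P_kU/\sigma_k$, whose columns are sent in successive channel uses. The server takes the Frobenius inner product of each received block with $U/\sqrt{s_t}$ and obtains
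\begin{equation}\label{eq:estimate}
(\text{Gradient estimate})\qquad \hat g^{(t)}=\sum_k\alpha_k\sigma_kg_k^{(t)}+\cN\Big(0,\frac{\tr Q}{s_t}I_d\Big).
\end{equation}
It then sets $w^{(t+1)}=w^{(t)}-\eta(\gamma\hat g^{(t)}/N+\mu w^{(t)})$. Device $k$ spends energy at most $\alpha_k^2D_k^2$ in total.

A device can save energy through $J_k$ \emph{recentering} transmissions before each step, in the manner of \cite{sk,coinpress}. Let $\clip$ be the projection onto a ball of radius $\varrho$ about the origin, and start with the center $o=0$. For $j=J_k,\dots,1$, the device alone sends the entries of
\begin{equation}\label{eq:recenter}
\clip\big(2^{-j}\alpha_k\sqrt{s_t}\,(g_k^{(t)}-o)\big)
\end{equation}
along a unit vector in $\cA_k$. The server divides its matched filter output by $2^{-j}\alpha_k\sqrt{s_t}$, adds the result to $o$, and feeds $o$ back. In the simultaneous transmission, the device uses \eqref{eq:recenter} with $j=0$, and the server adds $\alpha_k\sigma_ko$ to its estimate. Equation \eqref{eq:estimate} is unchanged as long as clipping is inactive.

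\subsection{Differential Privacy Analysis}
\begin{lemma}[Privacy of uncoded transmission]\label{lem:dp}
If $\alpha_k^2\le\rho/(3\tau)$ for all $k$, the scheme is $(\rho,\tau)$-private, with or without recentering.
\end{lemma}
\begin{proof}
Given the past view, the model, the center and the signals of the other devices are fixed. Replacing a record moves $g_k^{(t)}$ by at most $2$, and $\clip$ is non-expansive. A transmission with gain $x$ is therefore a Gaussian mechanism with sensitivity at most $2x$ and variance $1/\tau$. It costs at most $2\tau x^2$, and costs add under adaptive composition \cite{bun}. The total is at most $2\tau\alpha_k^2\sum_ts_t\sum_{j\ge0}4^{-j}\le\rho$.
\end{proof}

\subsection{Convergence Analysis}
Set
\begin{equation}
\eta=\frac1{4L},\quad q=1-\frac1{8\kappa},\quad T=\lceil16\kappa\log(2N)\rceil,\quad p_t\propto q^{-t},\quad s_t\propto q^{-t/2},
\end{equation}
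with $\sum_tp_t=1$. The output $\hat w$ is the projection of $\sum_{t\le T}p_tw^{(t)}$ onto the ball of radius $\gamma/\mu$ about the origin.

\begin{lemma}[Optimality gap]\label{lem:conv}
Suppose that $\hat g^{(t)}-\sum_kg_k^{(t)}$ is the sum of a function of $w^{(t)}$ of norm at most $B$ and a centered noise that is independent of the past and has second moment at most $V/s_t$. Then
\[
\E[F(\hat w)-F^*]\le\frac{\gamma^2}{\mu N^2}\,(1+3B^2+8V).
\]
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:conv}.

The geometric power schedule is that of \cite{liu}, and the weighted average follows \cite{stich}. Together they leave no factor of $\kappa$ or $T$ in the bound.

\subsection{Optimization}
For budgets $b=(b_k)$, the trade-off between noise and bias is described by
\begin{equation}\label{eq:psi}
(\text{Beamforming program})\qquad
\Psi(b)=\min_{Q\succeq0}\Big\{\sqrt{d\,\tr Q}+\sum_{k=1}^K\Big(D_k-\sqrt{b_k\tr(P_kQ)}\Big)_+\Big\}.
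\end{equation}
The function $\Psi$ is non-increasing, and $\Psi(b/x)\le\sqrt x\,\Psi(b)$ for $x\ge1$. For $\beta\in\R_+^K$, define
\begin{equation}
(\text{Coherent gain})\qquad G(\beta)=\max_{Q\succeq0,\ \tr Q=1}\ \sum_k\beta_k\sqrt{\tr(P_kQ)} .
\end{equation}
It equals $\sum_k\beta_k$ for NOMA and $\|\beta\|$ for OMA.

\begin{lemma}[Duality]\label{lem:dual}
(a) Let $\mathcal H$ be a real Hilbert space, and let $X_k\in\cA_k\otimes\mathcal H$ have norm at most $\beta_k$. Then $\|\sum_kX_k\|\le G(\beta)$. In particular, $\|\beta\|\le G(\beta)$.

(b) The value $\Psi(b)$ is given by the convex program
\begin{equation}\label{eq:dual}
\Psi(b)=\max\Big\{\sum_kD_k\lambda_k:\ \lambda\in[0,1]^K,\ G\big((\lambda_k\sqrt{b_k})_k\big)\le\sqrt d\Big\}.
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:dual}.

Both of our main bounds use budgets of the form
\begin{equation}\label{eq:budget}
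(\text{Effective budget})\qquad b_k(x)=\min\big\{D_k^2\rho,\ E_ke^{E_k/x}\big\},
\end{equation}
and they differ only in the energy scale $x$. Set
\[
\varrho=2\sqrt d+2\sqrt{2\log(N^4T)},\qquad E_0=T\varrho^2\log_2(16T),\qquad E_{\sf hi}=2E_0\log(eN).
\]
Both $E_0$ and $E_{\sf hi}$ are $\widetilde O(\kappa d)$, where powers of $\log(2\kappa N)$ are hidden.

\begin{theorem}[Achievability]\label{thm:upper}
For every channel, all $(D_k,E_k)$ and every $\tau\ge1$, the scheme above attains
\[
\Delta^*\le27\,\tau\,\frac{\gamma^2}{\mu N^2}\,\Psi\big(b(E_0)\big)^2 .
\]
Recentering is used only by devices with $E_0<E_k<D_k^2\rho$.
\end{theorem}
\noindent\emph{Proof:} See Appendix~\ref{app:upper}.

The scheme adds no artificial noise. Without recentering it takes $Td\operatorname{rank}(Q)$ channel uses.

\section{Arbitrary Interactive Codes}\label{sec:coded}
Fix $\tau>1$ and the loss $f(w;u)=-\gamma\ip wu/\sqrt d$, with $u\in[-1,1]^d$. Take any $(\rho,\tau)$-private protocol that meets the energy constraints and has finite worst-case gap. If $S$ is the sum of all records and $\hat S=\mu N\sqrt d\,\hat w/\gamma$, then
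\begin{equation}\label{eq:reduce}
F(\hat w)-F^*=\frac{\gamma^2}{2\mu N^2d}\,\|S-\hat S\|^2 .
\end{equation}
We first show that an accurate estimate forces the leakages of the devices to add up to a large vector. We then limit how coherently they can add.

\subsection{Differential Privacy Analysis}
Draw $\theta\in[-\frac12,\frac12]^d$ with independent entries of density $2\cos^2(\pi\theta_j)$. Assign each device a weight $r_k\in[0,1]$, and divide its records into \emph{cells} in one of two ways.
\begin{itemize}
\item A \emph{fine} device has $\nu_k=D_k$ cells of one record each. We put $\iota_k=\rho$.
\item A \emph{coarse} device has $\nu_k=1$ cell containing all its records. We put $\iota_k=\max\{1,\tau/2\}E_k$.
\end{itemize}
All records in cell $c$ equal a vector $u_c$. Given $\theta$, all entries $u_{c,j}$ are independent, and at device $k$ they have density $(1+r_k\theta_jx)/2$ for $x\in[-1,1]$. The score of cell $c$ with respect to $\theta$ is the vector $\phi_c$ with entries
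\[
\phi_{c,j}=\frac{r_ku_{c,j}}{1+r_k\theta_ju_{c,j}} .
\]
The variable $\Omega=(\theta,W_1,\dots,W_K,R,z^n)$ determines the whole run.

Let $\zeta_k=(\zeta_{k,i})_{i\le n}$ be standard Gaussian on $\cA_k^n$ and independent of $\Omega$. Define
\begin{equation}\label{eq:probe}
(\text{Probe of device }k)\qquad v_{k,i}=x_{k,i}+\xi_{k,i},\qquad \xi_{k,i}=\frac{P_kz_i+\sqrt{\tau-1}\,\zeta_{k,i}}{\tau}.
\end{equation}
The pair $(z_i,\xi_{k,i})$ has the same law as $(z_i,P_k\tilde z_i)$. Hence, jointly with $\Omega$, the probe is distributed as $P_k(\tilde y_i-\sum_{l\ne k}x_{l,i})$, which is a function of the view \eqref{eq:view}. The joint law of the different $\zeta_k$ is left unspecified.

For a cell $c$ of device $k$, let $\cF_c$ be generated by $\theta$, all other cells, and $(R,W_{-k},v_k^n,y^n)$. Define
\begin{equation}
(\text{Leakage})\qquad m_c=\E[\phi_c\mid\cF_c],\qquad m_k=\sum_{c\text{ at device }k}m_c,\qquad \bar m_k=\E[m_k\mid\Omega].
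\end{equation}

\begin{lemma}[Accuracy requires leakage]\label{lem:leak}
Put $\beta_k=2r_k\nu_k\sqrt{\iota_k}$. Then $\|m_k\|_2\le\beta_k$, and
\begin{equation}\label{eq:leak}
\frac d{40}\sum_kD_kr_ke^{-2\iota_k/d}\le\|S-\hat S\|_2\Big(2\pi\sqrt d+\Big\|\sum_k\bar m_k\Big\|_2\Big).
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:leak}.

The argument combines fingerprinting and score attacks \cite{buv,cwz}, the van Trees inequality \cite{gill}, and the control of scores by mutual information \cite{barnes}.

\subsection{Coherence Analysis}
Bounding $\|\sum_k\bar m_k\|_2$ by $\sum_k\beta_k$ ignores the channel, and for fine devices gives only the trusted-curator bound. The next lemma replaces this sum by the coherent gain.

\begin{lemma}[Coherence of interactive codes]\label{lem:decouple}
For every protocol,
\begin{equation}\label{eq:decouple}
\Big\|\sum_k\bar m_k\Big\|_2^2\le
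\begin{cases}
\|\beta\|^2+G(\beta)^2/(\tau-1),&\tau\ge2,\\[2pt]
2a\,G(\beta)^2/(\tau-1)^2,&1<\tau<2 .
\end{cases}
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:decouple}.

The idea is as follows. In general, the noises of all $K$ probes cannot be made independent at once. For $\tau\ge2$, any \emph{two} of them can, by correlating $\zeta_k$ and $\zeta_l$ negatively. Under that coupling, devices $k$ and $l$ are conditionally independent whatever the feedback, so $m_k$ and $m_l$ are orthogonal. Expanding this relation in Hermite polynomials gives an identity between coefficients that do not depend on the coupling. These identities can be summed over all pairs, even though the couplings are incompatible.

\subsection{Optimality}
\begin{theorem}[Converse]\label{thm:lower}
There is an absolute constant $c_0>0$ such that, for every channel, all $(D_k,E_k)$ and every $\tau>1$,
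\[
\Delta^*\ge c_\tau\,\frac{\gamma^2}{\mu N^2}\,\Psi\big(b(d/4)\big)^2,\qquad
c_\tau=\begin{cases}c_0,&\tau\ge2,\\ c_0(\tau-1)^2/a,&1<\tau<2.\end{cases}
\]
\end{theorem}
\begin{proof}
We may assume $\tau\le2$. Let $b=b(d/4)$, and let $\lambda$ attain \eqref{eq:dual}. If $b_k=D_k^2\rho$, make device $k$ fine with $r_k=\lambda_k/2$. Otherwise make it coarse with $r_k=\lambda_ke^{2E_k/d}/2$.

We check that $r_k\le1$ in the coarse case. This is immediate if $E_k\le d/4$. If $E_k>d/4$, then $\lambda_k\sqrt{b_k}\le\sqrt d$ gives $2r_k\le\sqrt{d/E_k}<2$.

In both cases $\beta_k=\lambda_k\sqrt{b_k}$, so $G(\beta)\le\sqrt d$. Since $\rho\le d$, we also have $r_ke^{-2\iota_k/d}\ge\lambda_k/(2e^2)$. Lemmas~\ref{lem:leak} and~\ref{lem:decouple} now give
\[
\|S-\hat S\|_2\ge\frac{\sqrt d\,\Psi(b)}{80e^2(2\pi+\Gamma)},
\]
where $\Gamma=\sqrt2$ if $\tau=2$ and $\Gamma=\sqrt{2a}/(\tau-1)$ if $\tau<2$. Substitute this into \eqref{eq:reduce}, and bound the worst-case gap from below by the average gap.
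\end{proof}

Below, $\asymp_\tau$ denotes equality up to factors that depend only on $\tau$ and, if $\tau<2$, on $a$.

\begin{corollary}[Minimax gap]\label{cor:main}
Let $\tau>1$, and suppose that each device has $E_k\le d$ or $E_k\ge\min\{D_k^2\rho,E_{\sf hi}\}$. Put $b_k^*=\min\{E_k,D_k^2\rho\}$ if $E_k\le d$, and $b_k^*=D_k^2\rho$ otherwise. Then
\begin{equation}
\Delta^*\asymp_\tau\frac{\gamma^2}{\mu N^2}\,\Psi(b^*)^2 .
\end{equation}
\end{corollary}
\begin{proof}
If $E_k\ge E_{\sf hi}$, then $E_ke^{E_k/E_0}\ge dN^2\ge D_k^2\rho$. Hence $b^*\le b(E_0)\le b(d/4)\le e^4b^*$ in all the stated cases. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

In these regimes, quantization, channel coding, artificial noise, secure computation and additional local work can improve on Section~\ref{sec:uncoded} by at most a constant factor.

\section{Implications}\label{sec:impl}
\subsection{Impact of the Number of Antennas}
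Consider the \emph{symmetric case}, in which $D_k=D$, $E_k=E$, and $\cA_k$ is spanned by a unit vector $h_k$. Let $\Lambda=\|\sum_kh_kh_k^{\sf T}\|$. For a common budget $b$,
\begin{equation}\label{eq:sym}
\min\Big\{1,\frac{d}{K\Lambda b}\Big\}\le\frac{\Psi(b)^2}{N^2}\le\min\Big\{1,\frac{d\min\{M,K\}}{K^2b}\Big\}.
\end{equation}
For the left inequality, Cauchy--Schwarz gives $G(\mathbf 1)\le\sqrt{K\Lambda}$, and we take $\lambda$ constant in \eqref{eq:dual}. For the right inequality, take $Q=0$, $Q=D^2I_M/b$ or $Q=D^2\sum_kP_k/b$ in \eqref{eq:psi}.

The two sides agree for NOMA, where $\Lambda=K$, and for OMA, where $\Lambda=1$. Thus the factor $K$ between these access methods holds over all codes.

\begin{corollary}[Random channels]\label{cor:random}
In the symmetric case, let the $h_k$ be independent and uniform on the sphere. With probability at least $1-2e^{-M}$, the following hold.

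(a) Under the conditions of Corollary~\ref{cor:main},
\[
\Delta^*\asymp_\tau\frac{\gamma^2}\mu\min\Big\{1,\frac{d\min\{M,K\}}{K^2b^*}\Big\}.
\]

(b) If $E=\infty$ and $\tau\ge2$, then, with absolute constants,
\[
\Delta^*\asymp\frac{\gamma^2}\mu\min\Big\{1,\frac{d\min\{K,\tau M\}}{\rho N^2}\Big\}.
\]
\end{corollary}
\noindent\emph{Proof:} See Appendix~\ref{app:cor}.

Once $\tau M$ reaches $K$, no protocol improves by more than a constant on separate local privatization.

\subsection{When Privacy Is Free}
Let $\Delta^\circ$ be the minimax gap under the same energy constraints, with no privacy requirement.

\begin{corollary}[Privacy for free]\label{cor:free}
(a) For every channel, if $E_k\le\min\{d,D_k^2\rho\}$ for all $k$, then $\Delta^*\le C\tau\Delta^\circ$ for an absolute constant $C$.

(b) On the event of Corollary~\ref{cor:random}, let $\tau>1$ and $\rho N^2\ge d\min\{M,K\}$. Up to a factor depending only on $\tau$, the ratio $\Delta^*/\Delta^\circ$ is at least $E/(D^2\rho)$ when $D^2\rho\le E\le d$, and at least $d/\rho$ when $E\ge E_{\sf hi}$.
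\end{corollary}
\noindent\emph{Proof:} See Appendix~\ref{app:cor}.

With local gradients bounded by $\gamma$, the condition for free privacy in \cite{liu} reads $2E<D^2\rho$. Part (a) confirms it against all codes when $E\le d$. Part (b) shows that privacy can be costly for $E_{\sf hi}\le E<D^2\rho/2$, even though that condition holds.

\subsection{Role of the Threat Model}\label{sec:threat}
In three important cases the converse does not need collusion.

\begin{proposition}[Converse without collusion]\label{prop:weak}
Theorem~\ref{thm:lower} holds with an absolute constant in each of the following cases.
\begin{enumerate}
\item[(i)] $M=1$, and only $(R,y^n)$ is required to be private.
\item[(ii)] The $\cA_k$ are mutually orthogonal, and only $(R,y^n)$ is required to be private.
\item[(iii)] Only $(R,\tilde y^n,y^n)$ is required to be private, and for each $k$ there is a linear map $\Pi_k:\R^M\to\cA_k$ that is the identity on $\cA_k$, vanishes on the other $\cA_l$, and satisfies $4\|\Pi_k\|^2\le\tau$.
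\end{enumerate}
\end{proposition}
\noindent\emph{Proof:} See Appendix~\ref{app:weak}.

Cases (i) and (ii) are the two access methods of \cite{liu}, under the threat model of that paper. Case (iii) covers receivers that can zero-force with bounded noise amplification. When there are more devices than antennas, however, trust among devices changes the answer.

\begin{proposition}[The value of trusted devices]\label{prop:trust}
In the symmetric case, let $K>M$ and $E=\infty$, and let every $M$ of the $h_k$ be linearly independent. If only $(R,\tilde y^n,y^n)$ is required to be private, then for every $\tau$ the minimax gap is within absolute constants of $(\gamma^2/\mu)\min\{1,d/(\rho N^2)\}$.
\end{proposition}
\noindent\emph{Proof:} See Appendix~\ref{app:trust}.

The protocol uses feedback and the null space of the channel to create zero-sum masks, like those of secure aggregation \cite{bonawitz}. We next turn to approximate DP.

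\begin{proposition}[Approximate DP]\label{prop:approx}
Let $\epsilon\le1$ and $\delta\le\epsilon^2/(200d)$. If the view \eqref{eq:view} is required to be $(\epsilon,\delta)$-DP, then Theorem~\ref{thm:lower} holds with $\rho$ replaced by $4\epsilon^2$.
\end{proposition}
\noindent\emph{Proof:} See Appendix~\ref{app:approx}.

Conversely, $\rho$-zero-concentrated DP implies $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP \cite{bun}. So Theorem~\ref{thm:upper} applies with $\rho=\epsilon^2/(8\log(1/\delta))$, and the bounds lose only a factor of order $\log(1/\delta)$.

\begin{remark}[The margin is necessary]
In the symmetric case, suppose that $\tau=1$, $E=\infty$ and $h_k^{\sf T}h_l\ne0$ for all $k,l$. Let devices $k$ and $l$ send $e_kh_k$ and $e_lh_l$ with uniform random signs $e_k,e_l$. After seeing $y$, device $k$ publicly accepts with probability $\exp(-e_kh_k^{\sf T}y-|h_k^{\sf T}y|)$, and device $l$ does likewise. Given $y$ and two acceptances, the law of the signs is proportional to $\exp(-e_ke_lh_k^{\sf T}h_l)$.

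This is a nontrivial binary symmetric channel that is independent of the server's view. Such a channel yields oblivious transfer \cite{ck}, which yields statistically secure computation against any curious coalition \cite{gmw}. The devices can therefore emulate a trusted curator under $(\epsilon,\delta)$-DP. By Proposition~\ref{prop:approx} and \eqref{eq:sym}, any fixed margin $\tau>1$ rules this out on typical channels with large $M$ and $K$.
\end{remark}

\section{Conclusions}\label{sec:concl}
We have characterized the accuracy of private wireless FL over all interactive codes. When each device relies only on a lower bound on the receiver noise, a convex beamforming program gives the minimax gap, and uncoded transmission attains it up to constants.

Some regimes remain open. For $d<E_k<\min\{D_k^2\rho,E_{\sf hi}\}$, both theorems hold but need not match. The converse allows any bandwidth, but we do not claim that it is tight with fewer channel uses than our scheme needs. The upper bound requires convexity, which is stronger than the Polyak--\L ojasiewicz condition used in \cite{liu}. Finally, we have not determined the effect of coalitions of intermediate size.

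\appendices
\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}
Let $d_t=\E\|w^{(t)}-w^*\|^2$ and $\Delta_t=\E[F(w^{(t)})-F^*]$. Put $B'=\gamma B/N$ and $V'=\gamma^2V/N^2$. Strong convexity and smoothness give
\[
\ip{\nabla F(w)}{w-w^*}\ge F(w)-F^*+\frac\mu2\|w-w^*\|^2,\qquad \|\nabla F(w)\|^2\le2L(F(w)-F^*).
\]
Expanding the update and using $2B'x\le\mu x^2/2+2B'^2/\mu$, we obtain
\begin{align*}
d_{t+1}&\le(1-\eta\mu/2)d_t-(2\eta-4\eta^2L)\Delta_t+(2\eta/\mu+2\eta^2)B'^2+\eta^2V'/s_t\\
&\le q\,d_t-\eta\Delta_t+3\eta B'^2/\mu+\eta^2V'/s_t .
\end{align*}
Multiply by $p_t/\eta$ and sum. Since $qp_{t+1}=p_t$ and $s_t=\sqrt{p_t}/\sum_i\sqrt{p_i}$,
\[
\sum_tp_t\Delta_t\le\frac{p_1qd_1}\eta+\frac{3B'^2}\mu+\eta V'\Big(\sum_t\sqrt{p_t}\Big)^2 .
\]
We have $d_1\le\gamma^2/\mu^2$ and $q^T\le(2N)^{-2}$. So the first term is at most $\frac{\gamma^2}{2\mu}\frac{q^T}{1-q^T}\le\frac{\gamma^2}{\mu N^2}$. Also
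\[
\Big(\sum_t\sqrt{p_t}\Big)^2\le\frac{1+\sqrt q}{1-\sqrt q}\le\frac4{1-q}=\frac8{\eta\mu}.
\]
Convexity transfers the bound to the average iterate. The final projection cannot increase $F$, because the radial derivative of $F$ is at least $\mu\|w\|-\gamma$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
(a) Suppose $X=\sum_kX_k\ne0$. Regard $U=X/\|X\|$ as a Hilbert--Schmidt operator from $\mathcal H$ to $\R^M$, and put $Q=UU^*$. Then $\tr Q=1$ and
\[
\|X\|=\sum_k\ip{P_kU}{X_k}\le\sum_k\beta_k\sqrt{\tr(P_kQ)}\le G(\beta).
\]
Taking mutually orthogonal $X_k$ gives $\|\beta\|\le G(\beta)$.

(b) Let $\mathcal C$ be the set of $g\in\R_+^K$ such that $g_k\le\sqrt{b_k\tr(P_kQ)}$ for all $k$, for some $Q\succeq0$ with $\tr Q\le1$. It is convex because the square root is concave. We have
\[
\Psi(b)=\inf_{x\ge0,\ g\in x\mathcal C}\ \max_{\lambda\in[0,1]^K}\Big\{\sqrt d\,x+\sum_k\lambda_k(D_k-g_k)\Big\}.
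\]
The pairs $(x,g)$ form a convex cone, the cube is compact and convex, and the objective is affine in each argument. The minimax theorem lets us exchange the two operations. The infimum then equals $\sum_k\lambda_kD_k$ if $G((\lambda_k\sqrt{b_k})_k)\le\sqrt d$, and $-\infty$ otherwise. \hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Let $b=b(E_0)$, let $Q_*$ attain \eqref{eq:psi}, and choose
\[
Q=3\tau Q_*,\qquad \alpha_k=\min\Big\{\frac{\sqrt{b_k/(3\tau)}}{D_k},\ \frac1{\sigma_k}\Big\}.
\]
Lemma~\ref{lem:dp} gives privacy. The estimate \eqref{eq:estimate} satisfies Lemma~\ref{lem:conv} with
\[
B=\sum_k\Big(D_k-\sqrt{b_k\tr(P_kQ_*)}\Big)_+,\qquad V=3\tau d\,\tr Q_*,
\]
and therefore $3B^2+8V\le24\tau\Psi(b)^2$.

\emph{Energy.} If $E_k\le E_0$ or $E_k\ge D_k^2\rho$, then $\alpha_k^2D_k^2\le b_k/3\le E_k$, so no recentering is needed. Otherwise put $y=E_k/E_0>1$ and $x=E_k/(T\varrho^2)=y\log_2(16T)$, and take
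\[
J_k=\min\{\lfloor x\rfloor-1,\ \lceil\log_2N\rceil\}.
\]
The energy spent is at most $T(J_k+1)\varrho^2\le E_k$.

\emph{Clipping.} Since $2^x=(16T)^y\ge16Te^y/3$ and $x\le2^x$,
\[
\alpha_k^2D_k^2\le T\varrho^2xe^y/3\le4^{x-2}\varrho^2 .
\]
Also $\alpha_k^2D_k^2\le dN^2\le\varrho^2N^2$. Hence $\alpha_kD_k\le2^{J_k}\varrho$, and the first transmission is not clipped. After an unclipped transmission with matched filter noise $z\sim\cN(0,I_d)$, the next argument of $\clip$ is $-2z$. So clipping never occurs if all these noises have norm at most $\varrho/2$.

There are at most $KT\lceil\log_2N\rceil\le N^2T$ such noises. By Gaussian concentration, each exceeds $\varrho/2$ with probability at most $1/(N^4T)$. Outside an event of probability $N^{-2}$, the run therefore agrees with the unclipped recursion driven by the same noise in the simultaneous transmissions. On that event, $\|\hat w\|\le\gamma/\mu$ gives
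\[
F(\hat w)-F^*\le\|\nabla F(\hat w)\|^2/(2\mu)\le2\gamma^2/\mu .
\]
The expected gap is thus at most $\gamma^2(3+24\tau\Psi(b)^2)/(\mu N^2)$. Finally, $b_1\le D_1^2d$, so $\lambda=(1/D_1,0,\dots,0)$ is feasible in \eqref{eq:dual} and $\Psi(b)\ge1$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:leak}}\label{app:leak}
Fix a cell $c$ of device $k$, containing $|c|$ records.

\emph{Step 1: The posterior.} By \eqref{eq:probe}, $\E[\xi_{k,i}\xi_{k,i}^{\sf T}]=\E[z_i\xi_{k,i}^{\sf T}]=P_k/\tau$. Thus $z_i-\xi_{k,i}$ is independent of $\xi_{k,i}$, and
\[
y_i=v_{k,i}+\sum_{l\ne k}x_{l,i}+(z_i-\xi_{k,i}).
\]
Each channel use can therefore be generated in two stages. First draw $v_{k,i}\sim\cN(x_{k,i},P_k/\tau)$. Then draw $y_i$ from a kernel that does not involve $W_k$. By Bayes' rule, the law of $W_k$ given $\cF_c$ is its law given $\theta$ and the other cells of device $k$, reweighted by
\begin{equation}\label{eq:lik}
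\ell_k(W_k)=\exp\Big(-\frac\tau2\sum_i\|v_{k,i}-x_{k,i}(W_k,R,y^{i-1})\|^2\Big).
\end{equation}

\emph{Step 2: Information.} We claim that
\begin{equation}\label{eq:info}
I(u_c;\cF_c\mid\theta)\le\iota_k .
\end{equation}
For a fine device, condition on the other cells, which are independent of $u_c$ given $\theta$. By Definition~\ref{def:dp}, the laws of $(R,W_{-k},v_k^n,y^n)$ under any two values of $u_c$ have Kullback--Leibler (KL) divergence at most $\rho$. Convexity gives \eqref{eq:info}.

For a coarse device, condition on $(\theta,R,W_{-k})$. Compare the process of Step 1 with the one in which each $v_{k,i}$ has mean zero. The latter does not depend on $W_k$. By the chain rule, the average KL divergence is $\frac\tau2\sum_i\E\|x_{k,i}\|^2\le\iota_k$, and this bounds the mutual information.

The remaining steps use only \eqref{eq:info} and the fact that $\cF_c$ contains $\theta$, the other cells, $R$ and $y^n$.

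\emph{Step 3: Size of the leakage.} Given $\theta$, the entry $\phi_{c,j}$ has mean zero and ranges over an interval of length at most $8r_k/3$. By Pinsker's inequality, $m_{c,j}^2$ is at most $\frac{32}9r_k^2$ times the KL divergence of the posterior of $u_{c,j}$ from its prior. The prior is a product, so these divergences sum to at most the joint divergence. Hence $\|m_c\|_2^2\le4r_k^2\iota_k$. The triangle inequality gives $\|m_k\|_2\le\beta_k$.

\emph{Step 4: Residual correlation.} The vector $S-\hat S-|c|u_c$ is $\cF_c$-measurable. Moreover, $\phi_{c,j}$ has derivative at least $4r_k/9$ in $u_{c,j}$. Writing each conditional covariance with two conditionally independent copies, we get
\[
\E\ip{S-\hat S}{\phi_c-m_c}=|c|\sum_j\E\operatorname{Cov}(u_{c,j},\phi_{c,j}\mid\cF_c)\ge\frac{4r_k|c|}9\,\big\|u_c-\E[u_c\mid\cF_c]\big\|_2^2 .
\]
The prior density is at most one, so the conditional differential entropy of $u_c$ given $\cF_c$ is at least $-\iota_k$. Since Gaussians maximize entropy,
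\begin{equation}\label{eq:mmse}
\big\|u_c-\E[u_c\mid\cF_c]\big\|_2^2\ge\frac d{2\pi e}\,e^{-2\iota_k/d}.
\end{equation}
Summing over cells and using $4/(18\pi e)>1/40$ gives
\begin{equation}\label{eq:gain}
\E\Big\langle S-\hat S,\ \sum_c\phi_c-\sum_km_k\Big\rangle\ge\frac d{40}\sum_kD_kr_ke^{-2\iota_k/d}.
\end{equation}

\emph{Step 5: Integration by parts.} The function $\theta\mapsto\E[S-\hat S\mid\theta]$ is a polynomial with divergence $\E[\ip{S-\hat S}{\sum_c\phi_c}\mid\theta]$. The density $p$ of $\theta$ vanishes on the boundary of the cube, and $\|\nabla\log p(\theta)\|_2=2\pi\sqrt d$. Therefore
\[
\E\Big\langle S-\hat S,\sum_c\phi_c\Big\rangle=-\E\ip{S-\hat S}{\nabla\log p(\theta)}\le2\pi\sqrt d\,\|S-\hat S\|_2 .
\]
Since $S-\hat S$ is a function of $\Omega$, we may replace $m_k$ by $\bar m_k$ in \eqref{eq:gain}. Cauchy--Schwarz then gives \eqref{eq:leak}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:decouple}}\label{app:decouple}
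Put $\chi=1/(\tau-1)$. By \eqref{eq:lik}, $m_k$ is a fixed bounded function of $(\Omega,\zeta_k)$.

\emph{Step 1: Decoupling one pair.} Let $k\ne l$ satisfy $\chi\|P_kP_l\|\le1$. We can then choose the pairs $(\zeta_{k,i},\zeta_{l,i})$ jointly Gaussian, independent over $i$ and independent of $\Omega$, with
\begin{equation}\label{eq:couple}
\E[\zeta_{k,i}\zeta_{l,i}^{\sf T}]=-\chi P_kP_l .
\end{equation}
By \eqref{eq:probe}, $\E[\xi_{k,i}\xi_{l,i}^{\sf T}]=0$. It follows that $\xi_{k,i}$, $\xi_{l,i}$ and $z_i'=z_i-\xi_{k,i}-\xi_{l,i}$ are uncorrelated, and hence independent. Moreover,
\[
y_i=v_{k,i}+v_{l,i}+\sum_{j\ne k,l}x_{j,i}+z_i' .
\]
So the likelihood of $(v_k^n,v_l^n,y^n)$ depends on $(W_k,W_l)$ only through the product $\ell_k(W_k)\ell_l(W_l)$.

Take cells $c$ at device $k$ and $c'$ at device $l$. Condition on $\theta$, all remaining cells, $R$, $(W_j)_{j\ne k,l}$ and $(v_k^n,v_l^n,y^n)$. Then $W_k$ and $W_l$ are independent, and their laws are the posteriors that define $m_c$ and $m_{c'}$. Hence
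\[
\E\ip{m_c}{m_{c'}}=\E\ip{\phi_c}{\phi_{c'}}=0,
\]
where the last equality holds because the scores are independent and centered given $\theta$. Thus $\E\ip{m_k}{m_l}=0$ under \eqref{eq:couple}.

\emph{Step 2: Hermite expansion.} For fixed $\Omega$, expand $m_k$ in Hermite polynomials of $\zeta_k$. Its coefficient of degree $j$ is a tensor
\[
m_k^{(j)}\in L^2(\Omega;\R^d)\otimes(\cA_k^n)^{\otimes j}\subseteq L^2(\Omega;\R^d)\otimes(\R^{Mn})^{\otimes j},
\]
symmetric in its last $j$ factors. We normalize these tensors so that
\[
m_k^{(0)}=\bar m_k,\qquad \sum_{j\ge0}\|m_k^{(j)}\|^2=\|m_k\|_2^2\le\beta_k^2 .
\]
They do not depend on any coupling between devices.

We use the standard covariance formula for Gaussian chaos \cite{janson}: if $\zeta_k,\zeta_l$ are jointly Gaussian with cross-covariance $C$, then $\E\ip{m_k}{m_l}=\sum_j\ip{m_k^{(j)}}{C^{\otimes j}m_l^{(j)}}$. Under \eqref{eq:couple}, $C$ acts as $-\chi P_kP_l$ at each time, and the projections fix the respective tensors. Step 1 therefore gives
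\begin{equation}\label{eq:identity}
\sum_{j\ge0}(-\chi)^j\ip{m_k^{(j)}}{m_l^{(j)}}=0\qquad\text{if }k\ne l\text{ and }\chi\|P_kP_l\|\le1 .
\end{equation}
The series converges absolutely, because
\begin{equation}\label{eq:angle}
|\ip{m_k^{(j)}}{m_l^{(j)}}|\le\|P_kP_l\|^j\,\|m_k^{(j)}\|\,\|m_l^{(j)}\| .
\end{equation}

Now write $\cA_k^n=\cA_k\otimes\R^n$, and single out the factor $\cA_k$ in the first Gaussian slot. This makes $\bigoplus_{j\ge1}m_k^{(j)}$ an element of $\cA_k\otimes\mathcal H$ of norm at most $\beta_k$, for a Hilbert space $\mathcal H$ common to all $k$. Lemma~\ref{lem:dual}(a) gives
\begin{equation}\label{eq:higher}
\sum_{j\ge1}\Big\|\sum_km_k^{(j)}\Big\|^2\le G(\beta)^2 .
\end{equation}

\emph{Step 3: The case $\tau\ge2$.} Here $\chi\le1$, so \eqref{eq:identity} holds for all $k\ne l$. Summing it over these pairs and adding the diagonal terms gives
\[
\sum_{j\ge0}(-\chi)^j\Big\|\sum_km_k^{(j)}\Big\|^2=\sum_k\sum_{j\ge0}(-\chi)^j\|m_k^{(j)}\|^2\le\|\beta\|^2 .
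\]
By \eqref{eq:higher}, the terms with $j\ge1$ on the left sum to at least $-\chi G(\beta)^2$. This proves the first bound.

\emph{Step 4: The case $1<\tau<2$.} Put $x=\chi\|P_kP_l\|$. We claim that, for all $k$ and $l$,
\begin{equation}\label{eq:taylor}
\ip{\bar m_k}{\bar m_l}-\chi\ip{m_k^{(1)}}{m_l^{(1)}}\le x^2\beta_k\beta_l .
\end{equation}
If $x\le1$, then $k\ne l$ because $\chi>1$. The claim follows from \eqref{eq:identity}, by applying \eqref{eq:angle} and Cauchy--Schwarz to the terms with $j\ge2$. If $x>1$, then \eqref{eq:angle} and Cauchy--Schwarz bound the left side directly by $x\beta_k\beta_l\le x^2\beta_k\beta_l$.

Sum \eqref{eq:taylor} over $k$ and $l$, using $\|P_kP_l\|^2\le\tr(P_kP_l)$ and \eqref{eq:higher}. This gives
\[
\Big\|\sum_k\bar m_k\Big\|_2^2\le\chi G(\beta)^2+\chi^2\Big\|\sum_k\beta_kP_k\Big\|_F^2 .
\]
Since $P_k\in\cA_k\otimes\R^M$ has Frobenius norm at most $\sqrt a$, Lemma~\ref{lem:dual}(a) bounds the last squared norm by $aG(\beta)^2$. Finally, $\chi+a\chi^2\le2a\chi^2$. \hfill$\square$

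\section{Proofs of Corollaries~\ref{cor:random} and~\ref{cor:free}}\label{app:cor}
The vectors $\sqrt M\,h_k$ are independent, centered, isotropic and sub-Gaussian with an absolute constant. By \cite[Theorem 4.6.1]{vershynin}, the matrix with these rows has norm at most $\sqrt K+C\sqrt M$ with probability at least $1-2e^{-M}$. On this event $\Lambda=O(1+K/M)$. Corollary~\ref{cor:random}(a) follows from \eqref{eq:sym} and Corollary~\ref{cor:main}.

For the lower bound in Corollary~\ref{cor:random}(b), make every device fine, with common weight $r$ given by
\[
r^2=\min\Big\{1,\ \frac{d}{D^2\rho K(1+\Lambda/(\tau-1))}\Big\}.
\]
Lemma~\ref{lem:decouple} gives $\|\sum_k\bar m_k\|_2\le2\sqrt d$. By Lemma~\ref{lem:leak} and \eqref{eq:reduce}, the gap is at least a constant times $\gamma^2r^2/\mu$. It remains to note that $K/(1+\Lambda/(\tau-1))$ is at least a constant times $\min\{K,\tau M\}$.

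For the upper bound, the output $\hat w=0$ gives the term $1$, and Theorem~\ref{thm:upper} gives the term with $\tau M$. For the term with $K$, each device adds $\cN(0,2I_d/(\rho s_t))$ to $g_k^{(t)}$ and transmits alone at high power. This costs $\rho s_t$ at step $t$, and Lemma~\ref{lem:conv} applies with $B=0$ and $V=3dK/\rho$.

For Corollary~\ref{cor:free}(a), repeat the proof of Theorem~\ref{thm:lower} with $\tau=2$ and all devices coarse. Privacy is then never used, so we obtain a lower bound on $\Delta^\circ$ with budgets $E_ke^{4E_k/d}\le e^4E_k$. Compare it with Theorem~\ref{thm:upper}, where $b_k(E_0)\ge E_k$.

For Corollary~\ref{cor:free}(b), bound $\Delta^\circ$ from above by Theorem~\ref{thm:upper} with privacy level $d$ and margin $1$. The resulting budget is at least $E$ if $E\le d$, and it equals $D^2d$ if $E\ge E_{\sf hi}$. In both cases $b^*=D^2\rho$ for the private problem. Apply \eqref{eq:sym} and Corollary~\ref{cor:random}(a). \hfill$\square$

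\section{Proof of Proposition~\ref{prop:weak}}\label{app:weak}
For (i) and (ii), let $\cF_c$ be generated only by $\theta$, the other cells, $R$ and $y^n$. Then \eqref{eq:info} holds for fine devices by the assumed privacy. It holds for coarse devices with $\iota_k=E_k$, since this $\sigma$-field is contained in the earlier one with $\tau=2$. So Lemma~\ref{lem:leak} applies, with $\bar m_k=m_k$.

In case (i), $\|\sum_km_k\|_2\le\sum_k\beta_k=G(\beta)$. In case (ii), the signals $P_ky_i=x_{k,i}+P_kz_i$ have independent noises, so the likelihood factorizes over devices. As in Step 1 of Appendix~\ref{app:decouple}, the $m_k$ are orthogonal, and $\|\sum_km_k\|_2\le\|\beta\|\le G(\beta)$. The proof of Theorem~\ref{thm:lower} now goes through with $\Gamma=1$.

For (iii), we show that the server alone can generate the probe \eqref{eq:probe} with margin $2$. Put $s=1/\tau\le1/4$. The server can compute
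\[
\Pi_k\tilde y_i+\frac{P_k/2-s\Pi_k}{1-s}\,(y_i-\tilde y_i).
\]
This equals $x_{k,i}$ plus a Gaussian noise whose cross-covariance with $z_i$ is $P_k/2$. Using $\Pi_kP_k=P_k$ and $s\|\Pi_k\|^2\le1/4$, the covariance of this noise is
\[
\frac{s\Pi_k\Pi_k^{\sf T}+(1/4-s)P_k}{1-s}\preceq\frac{1/2-s}{1-s}\,P_k\preceq\frac{P_k}2 .
\]
Adding independent noise brings the covariance to $P_k/2$, as required.

By \eqref{eq:lik}, the posterior of $u_c$ given $\cF_c$ does not depend on $W_{-k}$. The private randomness of the other devices can therefore be removed from \eqref{eq:info} without changing its left side. For fine devices, \eqref{eq:info} then follows from the privacy of the server's view. The rest of the proof for margin $2$ is unchanged. \hfill$\square$

\section{Proof of Proposition~\ref{prop:trust}}\label{app:trust}
The triangle-inequality argument for case (i) above is valid on every channel. With all devices fine and $r_k=\min\{1,\sqrt{d/\rho}/N\}$, it gives the lower bound.

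For the upper bound, let $H=[h_1,\dots,h_K]$, let $H^+$ be its pseudoinverse, and let $\Pi=I_K-H^+H$. The following is repeated independently for each step $t$ and each gradient entry.

For $j=1,\dots,M$, device $k$ draws $e_k^{(j)}\sim\cN(0,1)$ and sends $Ae_k^{(j)}h_k$, where $A$ is large. From the feedback $y^{(j)}=AHe^{(j)}+z^{(j)}$, it computes the $k$th entry of
\[
e^{(j)}-H^+y^{(j)}/A=\Pi e^{(j)}-H^+z^{(j)}/A .
\]
It multiplies this entry by $H_{jk}$ and sums over $j$ to obtain its mask. We may reveal all $He^{(j)}$ and all channel noises to the server. The part of the mask vector that comes from the $\Pi e^{(j)}$ is independent of these. It is Gaussian with covariance
\[
C=\sum_{j=1}^M\diag(H_{j\cdot})\,\Pi\,\diag(H_{j\cdot}).
\]

A vector $x$ lies in $\ker C$ exactly when $\diag(x)$ preserves the row space of $H$. Equivalently, some matrix has every $h_k$ as an eigenvector with eigenvalue $x_k$. For $k>M$, the vector $h_k$ is a combination of $h_1,\dots,h_M$ with no zero coefficient. This forces $x$ to be constant, so $\ker C=\operatorname{span}(\mathbf 1)$.

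Each device now transmits alone, at high power, the sum of its gradient entry, $\varsigma$ times its mask, and an independent $\cN(0,\varsigma_0^2/K)$ variable, where $\varsigma_0^2=3/(\rho s_t)$. The hidden noise has covariance $\varsigma^2C+\varsigma_0^2I_K/K$. As $\varsigma\to\infty$, the diagonal entries of its inverse tend to $1/\varsigma_0^2$. The privacy cost of step $t$ is at most twice the largest such entry, so it is at most $\rho s_t$ for a large fixed $\varsigma$.

The hidden masks cancel when the server adds the $K$ messages. The terms due to channel noise vanish as $A$ and the transmit power grow. Lemma~\ref{lem:conv} thus applies with $B=0$ and $V=4d/\rho$. The output $\hat w=0$ gives the other term of the minimum. \hfill$\square$

\section{Proof of Proposition~\ref{prop:approx}}\label{app:approx}
Only Steps 3 and 4 of Appendix~\ref{app:leak} need to be checked, and only for fine devices. Condition on $\theta$ and the other cells. Let $\mathsf P$ be the joint law of $u_c$ and $(R,W_{-k},v_k^n,y^n)$, and let $\mathsf P_0$ be the product of its two marginals.

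Averaging the DP inequality gives $\mathsf P\le e^\epsilon\mathsf P_0+\delta$ and $\mathsf P_0\le e^\epsilon\mathsf P+\delta$ on every event. Truncating the likelihood ratio, we can write $\mathsf P=\ell\,\mathsf P_0+\mathsf M$. Here $e^{-\epsilon}\le\ell\le e^\epsilon$, and the signed measure $\mathsf M$ has total variation norm at most $2\delta$.

The entries of $\phi_c$ are independent, centered and bounded by $2r_k$. Under $\mathsf P_0$ they are also independent of $m_c$. Hence
\[
\|m_c\|_2^2=\E_{\mathsf P}\ip{m_c}{\phi_c}\le\E_{\mathsf P_0}[(\ell-1)\ip{m_c}{\phi_c}]+8r_k^2d\delta\le2r_k(e^\epsilon-1)\|m_c\|_2+8r_k^2d\delta .
\]
It follows that $\|m_c\|_2^2\le4r_k^2(e^\epsilon-1)^2+16r_k^2d\delta\le16r_k^2\epsilon^2$. This is Step 3 with $\iota_k=4\epsilon^2$.

Each entry of $u_c$ has prior variance at least $11/36$, and squared errors are at most $4d$. Therefore
\[
\big\|u_c-\E[u_c\mid\cF_c]\big\|_2^2\ge\frac{11d}{36e}-8d\delta\ge\frac d{2\pi e}.
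\]
This is \eqref{eq:mmse} without the exponential factor, so the condition $\rho\le d$ is not needed. Lemma~\ref{lem:decouple} uses privacy only through $\|m_k\|_2\le\beta_k$, and the proof of Theorem~\ref{thm:lower} applies. \hfill$\square$

\end{document}
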